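\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\psib}{\bar\psi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of Renormalizability for the\\ Orientable Non-commutative Gross-Neveu Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vignes-Tourneret's theorem that the orientable Gross-Neveu model on the Moyal plane is renormalizable to all orders. Once the propagator is expanded in magnetic translations, each amplitude is an absolutely convergent integral over a vector space, and no oscillation has to be estimated. Power counting reduces to counting dimensions, and convergence follows from one induction over sets of lines. As in the original theorem, a counterterm $\psib\, i\gamma^0\gamma^1\psi$ is used only in the massive case. The magnetic field needs no renormalization.
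\end{abstract}

\section{Introduction}

Field theories on Moyal space mix ultraviolet and infrared scales \cite{MVS,CR}, and this usually obstructs their renormalization. Grosse and Wulkenhaar removed the obstruction for $\Phi^4_4$ by adding a harmonic potential \cite{GW}. Their theorem was later reproved in direct space \cite{GMRV}. The Gross-Neveu model is harder, because its propagator is that of a particle in a magnetic field \cite{GRV}: it decays in the difference of its arguments but only oscillates in their sum.

Vignes-Tourneret proved that the orientable version of this model is nevertheless renormalizable \cite{VT}; see also \cite{VTthesis,RVT}. His proof computes the total phase of an arbitrary graph and extracts the missing decay from it by changes of variables and integrations by parts. Non-planar graphs and graphs with several broken faces each need a further argument. Rivasseau and Tanasa sharpened the power counting of such models with a parametric representation that uses the same phase \cite{RT}, and the one-loop flow was computed in \cite{LVW}. We know of no other proof to all orders.

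The proof given here never computes that phase. The propagator is a superposition of magnetic translations, and a magnetic translation multiplies the field by one plane wave on the left and another on the right. Each unbroken face of a graph therefore gives the trace of a plane wave, which is a delta function. What remains is the integral of rapidly decreasing propagators against a smooth function, over the solutions of a linear system. Non-planar graphs converge better simply because they have fewer faces. A single induction then treats all graphs and all subdivergences, without spanning trees or forests. Invariance under $O(2)$ identifies the counterterms and replaces the Fierz identities.

Several ingredients are borrowed. That traces of plane waves around faces reproduce direct space Feynman rules is the mechanism of twisted reduced models \cite{GAO}; see also \cite{Filk,IKK}. The description of a magnetic kinetic term by left and right multiplications appears in \cite{LSZ}. The subtraction is Bogoliubov's, written in direct space as in \cite{Hairer}. The induction follows the pattern of flow equation proofs \cite{Pol,KKS}, with the slices of \cite{Riv}. The critical subgraphs, and their absorption into the two-point function, were discovered in \cite{VT}. We use no estimate from these works.

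Section \ref{sec:model} defines the model and states the theorem. Section \ref{sec:delta} derives the formula for the amplitudes, and Section \ref{sec:power} the power counting. Section \ref{sec:ren} proves convergence and determines the counterterms. Two routine verifications are left to the appendices.

\section{Model and notations}\label{sec:model}

Let $\Theta=\left(\begin{smallmatrix}0&-\theta\\ \theta&0\end{smallmatrix}\right)$ with $\theta\neq0$. The Moyal product on the Schwartz space $\mathcal S(\R^2)$ is
\begin{equation}\label{eq:star}
(f\star g)(x)=(2\pi)^{-2}\int dy\,dk\,f(x+\tfrac12\Theta k)\,g(x+y)\,e^{ik\cdot y}.
\end{equation}
Fix $m\ge0$ and $0\le\Omega<1$. Put $\tilde x=2\Theta^{-1}x$ and $D_\mu=-i\partial_\mu+\Omega\tilde x_\mu$, so that $[D_0,D_1]=ib$ with $b=4\Omega/\theta$. The action is
\begin{equation}
\int\psib(\slashed D+m)\psi+V_\lambda(\psib,\psi),
\end{equation}
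with $V_\lambda$ given below. The $2\times2$ matrices $\gamma^\mu$ are skew-Hermitian and satisfy $\{\gamma^\mu,\gamma^\nu\}=-2\delta^{\mu\nu}$. They are also symmetric, as in the Fierz identities of \cite{VT}; this convention matters for the third vertex in \eqref{eq:V}. We write $\gamma_5=i\gamma^0\gamma^1$ and $u\times v=u^0v^1-u^1v^0$.

\paragraph{Propagator}
The magnetic translations $T_u=e^{iu\cdot D}$ act by $T_ug(x)=e^{i\Omega u\cdot\tilde x}g(x+u)$. The formula of \cite{GRV} takes the following form, which is checked in Appendix \ref{app:prop}.

\begin{lemma}[Propagator]\label{lem:prop}
The propagator is $(\slashed D+m)^{-1}=\int du\,c(u)\,T_u$, where $c=c_1+c_0$ and
\begin{gather}
c_1(u)=\int_0^\infty dt\,e^{-tm^2}h_t(u)\,\frac{ib\,\slashed u}{2\sinh bt},\qquad
c_0(u)=m\int_0^\infty dt\,e^{-tm^2}h_t(u)\,e^{bt\gamma_5},\label{eq:c}\\
h_t(u)=\frac{b}{4\pi\sinh bt}\,e^{-\frac b4\coth(bt)\,u^2}.\notag
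\end{gather}
At $b=0$ these expressions are understood as limits.
\end{lemma}

Fix $M>1$. The ultraviolet cut-off $\rho\in\mathbb N$ restricts the integrals \eqref{eq:c} to $t\ge M^{-2\rho}$.

\paragraph{Interactions}
The orientable vertices are those in which $\psib$ and $\psi$ alternate:
\begin{multline}\label{eq:V}
V_\lambda=\frac14\sum_{a,a'}\int\Big(\lambda_1\,\psib_a\star\psi_a\star\psib_{a'}\star\psi_{a'}
+\lambda_2\,\psi_a\star\psib_a\star\psi_{a'}\star\psib_{a'}\\
+\lambda_3\,\psib_a\star\psi_{a'}\star\psib_a\star\psi_{a'}\Big).
\end{multline}
Up to sign, they correspond to the three pairings of the spin indices of $\int\psib\star\psi\star\psib\star\psi$.

\begin{thm}[BPHZ theorem]\label{thm:main}
There are formal power series $z,\delta m,\delta m',\delta\lambda_1,\delta\lambda_2,\delta\lambda_3$ in $\lambda$, with no constant term and with coefficients depending on $\rho$, such that the following holds. In the theory with the cut-off propagator and the interaction
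\begin{equation}\label{eq:ct}
V_{\lambda+\delta\lambda}+\int\psib\,(z\slashed D+\delta m+\delta m'\gamma_5)\,\psi,
\end{equation}
every order of every amputated connected $N$-point function, $N\ge2$, integrated against Schwartz functions, has a finite limit as $\rho\to\infty$. If $m=0$, then $\delta m=\delta m'=0$.
\end{thm}

This is the main theorem of \cite{VT}. We state it for the renormalized series itself, whereas \cite{VT} works with the effective series. Lemma \ref{lem:uniform} gives the bound at fixed scales that is uniform in the order; no such uniformity is claimed for the renormalized series. At the single point $m=\Omega=0$ the propagator decays only like $1/|u|$, and the slice bounds, here as in \cite{VT}, require an infrared cut-off. At that point we also impose $t\le1$.

\paragraph{Multi-scale analysis}
For $d\in\{0,1\}$, let $c_d^j$ be the part of $c_d$ with $M^{-2j}\le t\le M^{-2j+2}$ if $j\ge1$, and with $t\ge1$ if $j=0$. We need one estimate:
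\begin{equation}\label{eq:slice}
\text{the functions } u\mapsto M^{-jd}\,c_d^j(M^{-j}u),\ j\ge0, \text{ form a bounded set in } \mathcal S(\R^2).
\end{equation}
For $j\ge1$, rescaling $t$ gives an integral of Gaussians over $[1,M^2]$, with bounded parameters $M^{-2j}b$ and $M^{-2j}m^2$. For $j=0$, the integral converges in $\mathcal S$ thanks to $e^{-tm^2}$ if $m>0$. If $m=0$, then $c_0=0$ and the factor $\sinh^{-2}bt$ makes $c_1^0$ converge.

\subsection{Strands and graph variables}

A \emph{graph} $G$ is a connected Feynman graph with at least two external legs. Each line is oriented from its $\psi$ end to its $\psib$ end. A set $S$ of lines is identified with the subgraph made of these lines and their end vertices. The other half-lines at these vertices are the \emph{legs} of $S$; two legs may be the halves of one line outside $S$. A connected subgraph with $n$ vertices and $N$ legs has $2n-N/2$ lines, and $N$ is even and positive.

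At a vertex, the corner between a $\psib$ and the next $\psi$ is a \emph{left} corner, and the corner between a $\psi$ and the next $\psib$ is a \emph{right} corner. Each line joins the left corners at its two ends, and likewise the right corners. This produces left and right \emph{strands}, the borders of the ribbon graph. Every line lies on one left and one right strand, and every strand follows the orientation of all its lines.

A strand is either \emph{closed} or \emph{open}; an open strand runs from one leg to another. Each leg ends one left and one right strand. The open strands therefore form cycles in which left and right alternate, called \emph{broken faces}. A broken face has at least two legs, so a two-point graph has exactly one.

Attach a vector $u_l\in\R^2$ to each line and put $u(s)=\sum_{l\in s}u_l$ for a strand $s$. The basic object of the proof is the vector space
\begin{equation}
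Z(G)=\{u:\ u(s)=0\text{ for every closed strand }s\}.
\end{equation}
Let $\alpha$ be a real function on the corners, constant along strands. Its \emph{jump} across a half-line is its left value minus its right value. With the sign $+$ for left strands and $-$ for right ones,
\begin{equation}\label{eq:jump}
\sum_s\pm\,\alpha(s)\,u(s)=\sum_l(\text{jump of $\alpha$ across }l)\,u_l .
\end{equation}
On a connected subgraph, a function with no jump across any line or leg is constant.

\section{From oscillations to delta functions}\label{sec:delta}

\subsection{The amplitudes}

Weyl quantization turns Schwartz functions into trace class operators on $L^2(\R)$ and $\star$ into the operator product, with $\int f=2\pi|\theta|\tr f$ \cite{GBV}. The plane waves $e_p(x)=e^{ip\cdot x}$ become unitary operators. By \eqref{eq:star},
\[
e_p\star g=e^{ip\cdot x}g(x+\tfrac12\Theta p),\qquad g\star e_p=e^{ip\cdot x}g(x-\tfrac12\Theta p).
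\]
Put $W_L(u)=e_{(1-\Omega)\Theta^{-1}u}$ and $W_R(u)=e_{-(1+\Omega)\Theta^{-1}u}$. These formulas give
\begin{equation}\label{eq:LR}
T_ug=W_L(u)\star g\star W_R(u).
\end{equation}
Each of the two families satisfies $W(u)W(v)=e^{i\,\mathrm{const}\;u\times v}\,W(u+v)$, and
\begin{equation}\label{eq:trace}
\tr W_L(u)=\frac{2\pi|\theta|}{(1-\Omega)^2}\,\delta(u),\qquad
\tr W_R(u)=\frac{2\pi|\theta|}{(1+\Omega)^2}\,\delta(u).
\end{equation}
Until Section \ref{sec:vertices} we fix the spin indices on all half-lines. Each line $l$ then carries a scalar function $c_l$, an entry of the cut-off matrix $c$.

\begin{lemma}[Amplitudes]\label{lem:amp}
The amputated amplitude of $G$, integrated against Schwartz functions $f_1,\dots,f_N$, is
\begin{gather}
A_G=\kappa_G\int_{Z(G)}du\;\Phi_G(u)\prod_{l\in G}c_l(u_l),\label{eq:amp}\\
\Phi_G(u)=e^{iq_G(u)}\prod_{\text{broken faces}}\tr\big(f_{e_1}W_L(u(s_1))\,f_{e_2}W_R(u(s_2))\cdots\big).\notag
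\end{gather}
Here $e_1,s_1,e_2,s_2,\dots$ are the legs and strands of the face in cyclic order, and $q_G$ is a real combination of the $u_l\times u_{l'}$. The factor $\kappa_G$ collects signs, vertex tensors and constants, and does not depend on $\rho$. The function $\Phi_G$ is smooth, and each of its derivatives grows at most polynomially.
\end{lemma}

\begin{proof}
In an orthonormal basis of $L^2(\R)$ the fields are matrices and a vertex is a trace. By \eqref{eq:LR} the covariance is
\[
\langle\psi_{rn}\psib_{n'r'}\rangle=\frac1{2\pi|\theta|}\int du\;c(u)\,W_L(u)_{rr'}\,W_R(u)_{n'n}.
\]
Summing over matrix indices multiplies the $W_L(u_l)$ along each left strand and the $W_R(u_l)$ along each right strand. The product along $s$ is $W(u(s))$ times a phase of the stated form. For an open strand it stands between two test functions. For a closed strand we take its trace, which is a multiple of $\delta(u(s))$.

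The arguments of these delta functions are linearly independent. Indeed, by \eqref{eq:jump} a relation between them is a function $\alpha$ that has no jumps and vanishes on the open strands, so $\alpha=0$. Their product is thus a multiple of Lebesgue measure on $Z(G)$. Appendix \ref{app:reg} justifies the manipulation of the traces. The last assertion holds because $\star$ is continuous on $\mathcal S$, and translations and modulations act on $\mathcal S$ smoothly with polynomial growth.
\end{proof}

\subsection{Broken faces}

For $S\subset G$, let $Z_G(S)$ be the image of $Z(G)$ under the restriction $u\mapsto u_S=(u_l)_{l\in S}$. Given a vector $x_v$ at each vertex, its \emph{gradient} is $u_l=x_{\text{end of }l}-x_{\text{start of }l}$. Closed strands are oriented cycles, so gradients belong to $Z(G)$. We call $S$ \emph{flat} if $Z_G(S)$ contains only gradients. Subsets of a flat set are flat.

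\begin{lemma}[One broken face]\label{lem:one}
Let $\Gamma\subset G$ be connected, with one broken face. Every $u\in Z(\Gamma)$ extends to an element of $Z(G)$ that vanishes on the lines with no end on $\Gamma$. Hence $Z_G(S)=Z_\Gamma(S)$ for all $S\subset\Gamma$.
\end{lemma}

\begin{proof}
The sum of $u(s)$ over the left strands of $\Gamma$ equals the sum over its right strands, since both equal $\sum_lu_l$. So the alternating sum of $u(s)$ around the broken face is zero. We can therefore attach a vector $v_e$ to each leg so that $v_e+u(s)+v_{e'}=0$ for every open strand $s$ with ends $e,e'$. For $l\notin\Gamma$, let $u_l$ be the sum of the $v_e$ over those halves of $l$ that are legs of $\Gamma$. A closed strand of $G$ is either a closed strand of $\Gamma$, or receives one term $v_e+u(s)+v_{e'}=0$ from each passage through $\Gamma$.
\end{proof}

\begin{lemma}[Two broken faces]\label{lem:two}
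Let $H\subset G$ be connected and flat, with four legs and two broken faces. Then the legs of one face are joined to each other by an insertion $I(H)$ that has no other attachment and carries no external leg of $G$. Thus $\bar H=H\cup I(H)$ is a two-point subgraph whose open strands lie in $H$.
\end{lemma}

\begin{proof}
Let $s,s'$ be the left and right strands of one broken face of $H$, and let $\chi$ be the indicator of their corners. The two strands have the same ends, so $u(s)-u(s')$ vanishes on gradients, and hence on $Z(G)$. It is therefore a combination of the forms that define $Z(G)$. By \eqref{eq:jump}, some function $\alpha$ vanishing on the open strands of $G$ has the same jumps as $\chi$ across the lines of $H$, and no other jumps.

On $H$ the function $\alpha-\chi$ has no jumps, so it is constant. Thus $\alpha$ takes two different values on the two broken faces of $H$. Choose a face on which the value is nonzero, and let $I(H)$ be everything that can be reached from its legs without crossing a vertex of $H$. The function $\alpha$ keeps this value on $I(H)$. So $I(H)$ meets neither an external leg nor the other face. It is connected, because no subgraph has exactly one leg.
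\end{proof}

\section{Power counting}\label{sec:power}

From now on we expand each line as $c_1+c_0$, so that it carries a label $d_l\in\{0,1\}$. Lines with $d_l=0$ are \emph{mass lines}. By \eqref{eq:slice}, a line of scale $j$ has size $M^{jd_l}$ and range $M^{-j}$. The degree of convergence of $S\subset G$ is accordingly
\begin{equation}
\omega(S)=\dim Z_G(S)-\sum_{l\in S}d_l .
\end{equation}
On a connected subgraph with $n$ vertices, the gradients form a space of dimension $2(n-1)$. Let $2h(S)$ be the codimension of the gradients in $Z_G(S)$; it is even because the two coordinates of $\R^2$ obey the same equations. If the connected components of $S$ have $N_1,N_2,\dots$ legs, then
\begin{equation}\label{eq:omega}
\omega(S)=\sum_i\Big(\frac{N_i}2-2\Big)+2h(S)+\#\{\text{mass lines in }S\}.
\end{equation}

\begin{defn}
A nonempty subgraph $H$ is \emph{divergent} if it is connected, has no bridge, and $\omega(H)\le0$. By \eqref{eq:omega} it is then flat, it has two or four legs, and $\omega(H)\in\{0,-1\}$. It is \emph{critical} if it has two broken faces, in which case Lemma \ref{lem:two} applies.
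\end{defn}

\begin{lemma}[Power counting]\label{lem:tri}
Every nonempty $S\subset G$ has one of the following properties.
\begin{enumerate}
\item[(a)] $S$ is the disjoint union of nonempty sets $S_1,S_2$, where $S_1$ is a bridge or a connected component of $S$, and $Z_G(S)=Z_G(S_1)\times Z_G(S_2)$.
\item[(b)] $\omega(S)>0$ and no component of $S$ is divergent.
\item[(c)] $S$ is divergent.
\end{enumerate}
\end{lemma}

\begin{proof}
The product formula in (a) holds as soon as each element of $Z_G(S_1)$, extended by zero, lies in $Z_G(S)$. This is so for a bridge: take the gradient of a function that is constant on one side of it and zero elsewhere. It is so for a flat component, again by taking a gradient. It is so for a component with two legs, by Lemma \ref{lem:one}.

Suppose that (a) fails. If $S$ has a bridge, then $S$ is that single line, $\omega(S)\ge1$, and (b) holds. If $S$ is connected and has no bridge, then (b) or (c) holds by definition. If $S$ is disconnected, then no component is flat and none has two legs. So $h(S)\ge1$ and all $N_i\ge4$, and \eqref{eq:omega} gives (b).
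\end{proof}

The next lemma is the counterpart of the uniform bound of \cite{VT}. It is not needed for Theorem \ref{thm:main}.

\begin{lemma}[Uniform bound]\label{lem:uniform}
Let $G$ have $n$ vertices, let $\mu=(j_l)$ assign a scale to each line, and let $G^j=\{l:j_l\ge j\}$. Let $A_G^\mu$ be \eqref{eq:amp} with $c_l$ replaced by $c_l^{j_l}$. Then, with $K$ independent of $G$ and $\mu$,
\[
|A^\mu_G|\le K^n\prod_{e=1}^N\|f_e\|_2\prod_{j\ge1}M^{-\omega(G^j)}.
\]
\end{lemma}

\begin{proof}
Go through the lines by decreasing scale. Keep $l$ if $u_l$ is independent, on $Z(G)$, of the variables already kept. Exactly $\frac12\dim Z_G(G^j)$ lines of $G^j$ are kept. The delta functions determine the other variables with Jacobian $1$: by \eqref{eq:jump}, each column of their matrix has at most one entry $+1$ and one entry $-1$, so the matrix is totally unimodular. Bound the kept propagators in $L^1$ by $KM^{j_l(d_l-2)}$, the others in $L^\infty$ by $KM^{j_ld_l}$, and the traces in $\Phi_G$ by Hilbert-Schmidt norms.
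\end{proof}

\section{Renormalization}\label{sec:ren}

We first subtract all divergent subgraphs, including the critical ones, and prove convergence. We then show that these subtractions amount to \eqref{eq:ct}.

\subsection{Convergence}

A \emph{family} in $S$ is a set $\cH$, possibly empty, of pairwise vertex-disjoint divergent subgraphs contained in $S$. For $0\le j\le\rho+1$, define a distribution on $Z_G(S)$ by
\begin{equation}\label{eq:R}
R_S^j=\sum_{\cH\text{ in }S}\ \prod_{H\in\cH}\Delta_H(u_H)\prod_{l\in S\setminus\bigcup\cH}\ \sum_{i=j}^\rho c_l^i(u_l).
\end{equation}
The $\Delta_H$ are defined by induction on the number of lines. Namely, $\Delta_H$ is the unique combination of derivatives of $\delta$ on $Z_G(H)$, of order at most $-\omega(H)$, such that
\begin{equation}\label{eq:norm}
\langle R_H^0,P\rangle=0\quad\text{for all polynomials $P$ of degree at most }-\omega(H).
\end{equation}
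The products in \eqref{eq:R} make sense because the $H\in\cH$ are flat and vertex-disjoint, so that $Z_G(S)\to\prod_HZ_G(H)$ is onto. All subsets of $H$ are flat, so $\Delta_H$ depends on $H$ and $\rho$ but not on $G$. The renormalized amplitude of $G$ is $\kappa_G\langle R^0_G,\Phi_G\rangle$.

For a smooth function $\phi$ on $Z_G(S)$, put
\[
\|\phi\|_{j,k,p}=\max_{|\nu|\le k}\ \sup_u\ \frac{M^{-j|\nu|}\,|\partial^\nu\phi(u)|}{(1+M^j|u|)^p}.
\]
This norm is non-increasing in $j$. We write $\|\cdot\|^*_{j,k,p}$ for the dual norm. Below, $K$ denotes constants independent of the scales and of $\rho$.

\begin{lemma}[Convergence]\label{lem:conv}
For each $S\subset G$ there is an integer $k$ such that, for every $p\ge0$,
\begin{equation}\label{eq:ind}
\|R_S^j\|^*_{j,k,p}\le K(1+j)^kM^{-j\omega(S)},\qquad 0\le j\le\rho+1.
\end{equation}
For fixed $j$, the distribution $R_S^j$ converges in this norm as $\rho\to\infty$.
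\end{lemma}

\begin{proof}
We use induction on $S$, starting from $R^j_\emptyset=1$. Increasing $k$ weakens the statement, so we may take one $k\ge2$ that works for all proper subsets of $S$.

Separating the lines of scale exactly $j$ in \eqref{eq:R} gives, for $j\le\rho$,
\begin{equation}\label{eq:flow}
Y^j:=R_S^j-R_S^{j+1}=\sum_{S'\subsetneq S}R_{S'}^{j+1}(u_{S'})\prod_{l\in S\setminus S'}c_l^j(u_l).
\end{equation}
The term $S'$, applied to $\phi$, is $\langle R_{S'}^{j+1},\phi'\rangle$. Here $\phi'$ is the integral of $\phi\prod_{l\in S\setminus S'}c_l^j$ along the fibres of the surjection $Z_G(S)\to Z_G(S')$. Each fibre is an affine subspace in the variables $u_{S\setminus S'}$, of dimension $\dim Z_G(S)-\dim Z_G(S')$. By \eqref{eq:slice}, the product of the $c_l^j$ and its derivatives decrease rapidly in all these variables, at scale $M^{-j}$. Rescaling $u$ by $M^j$ therefore gives
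\[
\|\phi'\|_{j+1,k,p}\le\|\phi'\|_{j,k,p}\le KM^{-j(\omega(S)-\omega(S'))}\|\phi\|_{j,k,p}.
\]
By the induction hypothesis, for every $p$,
\begin{equation}\label{eq:Y}
\|Y^j\|^*_{j,k,p}\le K(1+j)^kM^{-j\omega(S)},
\end{equation}
and each $Y^j$ converges in this norm as $\rho\to\infty$. We now go through the cases of Lemma \ref{lem:tri}.

\smallskip
(a) A divergent subgraph is connected and contains no bridge of $S$. Hence $R_S^j=R_{S_1}^j\otimes R_{S_2}^j$, and $\omega(S)=\omega(S_1)+\omega(S_2)$. Pairing with one variable at a time gives
\[
\|F_1\otimes F_2\|^*_{j,2k,p}\le\|F_1\|^*_{j,k,p}\|F_2\|^*_{j,k,p}.
\]
Both assertions follow, with $2k$ in place of $k$.

\smallskip
(b) No family covers $S$, so $R_S^{\rho+1}=0$ and $R_S^j=\sum_{i=j}^\rho Y^i$. For $i\ge j$ we have $\|Y^i\|^*_{j,k,p}\le\|Y^i\|^*_{i,k,p}$. Since $\omega(S)>0$, summing \eqref{eq:Y} gives \eqref{eq:ind}.

\smallskip
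(c) Here $R_S^{\rho+1}=\Delta_S$. Put $w=-\omega(S)\in\{0,1\}$, and let $\tau\phi$ be the Taylor polynomial of $\phi$ of degree $w$ at the origin. By \eqref{eq:norm}, $\langle\Delta_S,\phi\rangle=-\sum_{i=0}^\rho\langle Y^i,\tau\phi\rangle$. Hence
\begin{equation}\label{eq:split}
\langle R_S^j,\phi\rangle=\sum_{i=j}^\rho\langle Y^i,\phi-\tau\phi\rangle-\sum_{i=0}^{j-1}\langle Y^i,\tau\phi\rangle .
\end{equation}
Taylor's formula gives
\begin{align*}
\|\phi-\tau\phi\|_{i,k,p+2}&\le KM^{-(w+1)(i-j)}\|\phi\|_{j,k,p}&&(i\ge j),\\
\|\tau\phi\|_{i,k,p+2}&\le KM^{w(j-i)}\|\phi\|_{j,k,p}&&(i<j).
\end{align*}
Apply \eqref{eq:Y} with $p+2$. The right side of \eqref{eq:split} is then at most
\[
KM^{jw}\Big(\sum_{i\ge j}(1+i)^kM^{-(i-j)}+\sum_{i<j}(1+i)^k\Big)\|\phi\|_{j,k,p}.
\]
This is \eqref{eq:ind} with $k+1$ in place of $k$.

\smallskip
In cases (b) and (c), each term converges as $\rho\to\infty$, and the bounds are summable in $i$ and independent of $\rho$. Convergence follows by domination.
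\end{proof}

Take $S=G$ and $j=0$. By Lemma \ref{lem:amp}, $\|\Phi_G\|_{0,k,p}$ is finite for large $p$. So every renormalized amplitude has a finite limit.

\subsection{The subtractions as vertices}\label{sec:vertices}

For a critical subgraph $H$ we defined $\bar H=H\cup I(H)$ in Lemma \ref{lem:two}. For any other divergent $H$, put $I(H)=\emptyset$ and $\bar H=H$. In both cases $\bar H$ has one broken face.

If $H_1\neq H_2$ belong to a family, then $\bar H_1$ and $\bar H_2$ are nested or vertex-disjoint. Indeed, they cannot each lie in the insertion of the other, since $G$ has external legs. Say that $H_2$ is not in $I(H_1)$. Then $\bar H_1$ is connected and avoids $H_2$, so it lies in $I(H_2)$ or is vertex-disjoint from $\bar H_2$. We call the maximal $\bar H$ the \emph{blocks} of the family.

For a graph $\Gamma$ with one broken face, let $F_\Gamma$ be the sum of those terms of $R^0_\Gamma$ whose family has $\Gamma$ as its only block. By Lemma \ref{lem:one}, a subgraph of $\Gamma\subset G$ is divergent in $G$ exactly when it is divergent in $\Gamma$. Grouping the families by their blocks therefore gives
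\begin{equation}\label{eq:blocks}
R_G^0=\sum_{\mathcal B}\ \prod_{\Gamma\in\mathcal B}F_\Gamma(u_\Gamma)\prod_{l\notin\bigcup\mathcal B}c_l(u_l),
\end{equation}
where $\mathcal B$ runs over the sets of vertex-disjoint connected subgraphs with one broken face.

Define the vertex $\cV_\Gamma=\kappa_\Gamma\langle F_\Gamma,\Phi_\Gamma\rangle$, with the fields $\psib,\psi$ as test functions and with spin indices summed. The term $\mathcal B$ of \eqref{eq:blocks} gives the amplitude of $G$ with each $\Gamma\in\mathcal B$ replaced by $\cV_\Gamma$. To see this, fix the $u_\Gamma$ and evaluate the graph with vertices $\kappa_\Gamma\Phi_\Gamma(u_\Gamma)$ as in Lemma \ref{lem:amp}. The result is the integral of $\kappa_G\Phi_G\prod_{l\notin\bigcup\mathcal B}c_l$ over a fibre of $Z(G)\to\prod_\Gamma Z(\Gamma)$. This map is onto by Lemma \ref{lem:one}, so the result is smooth in the $u_\Gamma$ and can be paired with the $F_\Gamma$.

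The connected functions of $e^{-V_\lambda}$ are the sums of $A_G/n(G)!$ over graphs with $n(G)$ labelled vertices. Replace $-V_\lambda$ by
\[
-V_\lambda+\sum_\Gamma\frac{\cV_\Gamma}{n(\Gamma)!}.
\]
Apply Wick's theorem and distribute the labels among the blocks. By \eqref{eq:blocks}, each $A_G$ is replaced by its renormalized amplitude. It remains to show that every $\cV_\Gamma$ is a combination of the terms in \eqref{eq:ct}.

We use a symmetry. The matrices $-i\gamma^\mu$ form a basis of the real symmetric traceless $2\times2$ matrices. So for $g\in O(2)$ we have $g\slashed u g^{-1}=\slashed v$ with $v=\varrho(g)u$, where $\varrho:O(2)\to O(2)$ is onto and preserves determinants. Let $g$ act on all spin indices, and by $\varrho(g)$ on all the $u_l$.
\begin{itemize}
\item The vertex tensors, the spaces $Z_G(S)$ and the kernel $c_1$ are invariant under $O(2)$.
\item The kernel $c_0$ and the phases $q_G$ are invariant under $SO(2)$.
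\end{itemize}
The definition of $\Delta_H$ involves no phase. By induction, $\Delta_H$ is invariant under $SO(2)$, and under $O(2)$ if $H$ has no mass line.

\subsection{The four-point function}

Let $\Gamma$ be a block with four legs. It is divergent and $F_\Gamma=\Delta_\Gamma$. By \eqref{eq:omega}, $\omega(\Gamma)=0$ and $\Gamma$ has no mass line. So $\Delta_\Gamma$ is a multiple of $\delta$, and $\Phi_\Gamma$ is evaluated at $u=0$. This gives
\[
\cV_\Gamma=\sum\Lambda^{a_1a_2a_3a_4}\int\psib_{a_1}\star\psi_{a_2}\star\psib_{a_3}\star\psi_{a_4},
\]
with $\Lambda$ invariant under $O(2)$. In $(\C^2)^{\otimes4}$ there are six basis vectors of rotation weight zero, and a reflection exchanges them in pairs. The invariant tensors thus form a space of dimension three, which is spanned by the three pairings. Hence $\cV_\Gamma$ is of the form \eqref{eq:V}.

\subsection{The two-point function}

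Let $\Gamma$ be a block with two legs. On $Z(\Gamma)$, its two open strands have the same value $x=u(s)=u(s')$, as in the proof of Lemma \ref{lem:one}. By \eqref{eq:LR},
\begin{equation}\label{eq:two}
\Phi_\Gamma(u)=\frac{e^{iq_\Gamma(u)}}{2\pi|\theta|}\int\psib\,T_x\psi .
\end{equation}
There are two kinds of terms in $F_\Gamma$.

\subsubsection{The regular case}

If $\Gamma$ is divergent, $F_\Gamma$ contains $\Delta_\Gamma$, which has order at most one. Since $e^{iq_\Gamma}T_x=1+ix\cdot D+O(|u|^2)$, its contribution is $\int\psib\,(Q+Q^\mu D_\mu)\psi$ with constant matrices $Q,Q^\mu$.

The matrix $Q$ commutes with $SO(2)$, so it is a combination of $1$ and $\gamma_5$. The $Q^\mu$ vanish unless $\omega(\Gamma)=-1$. In that case $\Gamma$ has no mass line, and $v\mapsto Q^\mu v_\mu$ is $O(2)$-equivariant. Under $O(2)$, the space $M_2(\C)$ is the sum of $\C1$, $\C\gamma_5$ and the irreducible span of the $\gamma^\mu$. By Schur's lemma, $Q^\mu D_\mu$ is a multiple of $\slashed D$.

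\subsubsection{Critical components}

Every other term of $F_\Gamma$ contains a factor $\Delta_H$ with $H$ critical and $\bar H=\Gamma$. As $\omega(H)=0$, this factor is a multiple of $\delta(u_H)$. The open strands of $\Gamma$ lie in $H$, so $x=0$ in \eqref{eq:two}. The contribution is therefore $\int\psib\,Q\,\psi$ with $Q$ constant. Again $Q$ commutes with $SO(2)$ and is a combination of $1$ and $\gamma_5$.

\medskip
Finally, let $m=0$. Then $c=c_1$ is odd, and by induction $u\mapsto-u$ multiplies each $\Delta_H$ by $(-1)^{|H|}$, where $|H|$ is the number of lines. A two-point graph has an odd number of lines, so every term of $F_\Gamma$ is odd. Since $q_\Gamma$ is even, all the matrices $Q$ above vanish. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{rem}
In \cite{VT} a subgraph is called critical only when $I(H)$ is a single line, and longer insertions are counted as convergent. We need the wider definition. For example, take $\Omega=0$ and the planar two-point graph with three lines joining a vertex $\lambda_1$ to a vertex $\lambda_2$. Replace its middle line by any insertion of low scale, with kernel $\sigma(u)$. If the other two lines have scale $j$, they contribute a multiple of $\int dx\,c_1^j(x)\,\sigma(-x)\,c_1^j(x)\,T_x$. As $j\to\infty$ this tends to a nonzero multiple of $\sum_\mu\gamma^\mu\sigma(0)\gamma^\mu$, so the sum over $j$ diverges when $\sigma(0)\neq0$.
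\end{rem}

\begin{rem}
With colour indices the proof is unchanged, except that each four-point counterterm is a spin pairing times a colour pairing. The model with these nine vertices is thus renormalizable. So is the model of \cite{LVW}, which keeps the three vertices where colour follows the left strands.
\end{rem}

\section{Conclusion}

In the orientable model, non-commutativity enters the amplitudes only through the spaces $Z(G)$, the constants $\kappa_G$ and a smooth test function. The remaining UV/IR mixing is described by Lemma \ref{lem:two}: a four-point subgraph with two broken faces diverges only when one face is closed off, and its subtraction is then a mass term. The operators $\slashed\partial$ and $\Omega\slashed{\tilde x}$ are renormalized together as $\slashed D$. So $\Omega$ is not renormalized at any order, which extends the one-loop result of \cite{LVW}.

The restriction $\Omega\neq1$ comes from \eqref{eq:trace}. Orientability ensures that each strand carries only $W_L$ or only $W_R$, and we make no claim about non-orientable interactions.

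\appendix

\section{The propagator}\label{app:prop}

From $[D_0,D_1]=ib$ we get $T_vT_u=e^{-\frac{ib}2v\times u}\,T_{u+v}$. Differentiate at $v=0$ and integrate by parts. This gives, with $\epsilon_{01}=1$,
\[
D_\mu\int du\,f(u)\,T_u=\int du\,\big(i\partial_\mu f-\tfrac b2\epsilon_{\mu\nu}u^\nu f\big)\,T_u .
\]
On radial functions $f$, the operator $D^2$ thus acts as $-\partial^2+b^2u^2/4$. By Mehler's formula, $e^{-tD^2}=\int du\,h_t(u)\,T_u$. Since $(m+\slashed D)(m-\slashed D)=m^2+D^2-b\gamma_5$, the propagator is
\[
\int_0^\infty dt\,e^{-tm^2}\,(m-\slashed D)\,e^{-tD^2}e^{bt\gamma_5}.
\]
For $m=0$ and $b\neq0$ this inverts $\slashed D$ on the complement of its zero modes, and it is the definition used in \cite{VT}. Finally, $\epsilon_{\mu\nu}\gamma^\mu u^\nu=-i\slashed u\gamma_5$, so $-\slashed D$ multiplies $h_t$ by
\[
\frac{ib}2\,\slashed u\,(\coth bt-\gamma_5)=\frac{ib\,\slashed u}{2\sinh bt}\,e^{-bt\gamma_5}.
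\]
This proves Lemma \ref{lem:prop}.

\section{The traces}\label{app:reg}

Amplitudes on Moyal space are oscillatory integrals even at finite $\rho$, and \eqref{eq:trace} holds in the sense of distributions. To define them, multiply each $W_L(u_l)$ and $W_R(u_l)$ by the trace class operator
\[
\pi^{-1}\int dk\,e^{-k^2}e_{\varepsilon k},
\]
whose symbol $e^{-\varepsilon^2x^2/4}$ tends to $1$ as $\varepsilon\to0$. All the traces in the proof of Lemma \ref{lem:amp} then exist. Under the integrals over the variables $k$, the same computation applies. The argument of each strand is shifted by a linear function of the $\varepsilon k$, and the phase changes by terms that vanish with $\varepsilon$. The arguments of the delta functions are independent, the $c_l$ are Schwartz functions, and the traces over broken faces are bounded. Dominated convergence therefore gives \eqref{eq:amp} as $\varepsilon\to0$.

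\end{document}
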